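# Kadets' theorem on weak cluster points by the second derivative test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kadets proved that a Hilbert space contains a sequence with prescribed norms $a_n$ and with $0$ as a weak cluster point if and only if $\sum a_n^{-2}=\infty$. The known proofs of necessity go through the complex plank theorem. We give a short, self-contained proof over the reals: minimize a rational function, and use the fact that second derivatives at a minimum are nonnegative. A variant of the argument gives the corresponding theorem in $L_p$, $1<p<\infty$, at the critical exponent.

## 1. Introduction

A *weight matrix* is a matrix $P=(p_{n,m})_{n,m\ge1}$ of nonnegative numbers in which every row has finite support and sum $1$, and every column tends to $0$. For a sequence $(x_m)$ in a Hilbert space $H$, write $w(P,2)\lim x_m=0$ if
$$\lim_{n\to\infty}\sum_m p_{n,m}|\langle x_m,f\rangle|^2=0\qquad\text{for every }f\in H.$$

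**Theorem 1** (Kadets [8, Theorem 3.1]). *Let $H$ be an infinite-dimensional real or complex Hilbert space, and let $a_n>0$. The following are equivalent.*

- (a) $\sum_n a_n^{-2}=\infty$.
- (b) *There are $x_n\in H$ with $\|x_n\|=a_n$ and a weight matrix $P$ such that $w(P,2)\lim x_n=0$.*
- (c) *There is a sequence $x_n\in H$ with $\|x_n\|=a_n$ that has $0$ as a weak cluster point.*

### Previous proofs

The difficulty lies entirely in (c)⇒(a). Kadets complexifies $H$ and applies Ball's complex plank theorem [2]. In its finite form, that theorem says that for unit vectors $u_n\in\mathbb C^d$ and numbers $t_n>0$ with $\sum t_n^2=1$, some unit vector $z$ satisfies $|\langle z,u_n\rangle|\ge t_n$ for all $n$. Weak compactness extends it to infinite families.

Ball's proof was simplified by Ortega-Moreno [9], and then further by Glazyrin, Karasev and Polyanskii [6, 7]. The simplest earlier route to Theorem 1 that I know is through [7, Section 2]. There one maximizes
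$$e^{-|z|^2/2}\prod_n|\langle z,u_n\rangle|^{t_n^2}$$
and shows that the maximizer lies in the unit ball. One then restricts to a complex line, splits the function into a radial factor and a subharmonic factor, and applies the maximum principle.

The real-variable arguments I know of do not reach the exponent $2$. Shkarin [10, Lemma 5.11] proves that $0$ is outside the weak closure of $(x_n)\subset\ell_p$ if $\sum\|x_n\|^{-a}<\infty$ for some $0<a<\min\{2,p/(p-1)\}$. The recent proofs of real plank theorems [1, 5] concern sums of first powers of the widths.

### What is new

Section 2 proves (c)⇒(a) directly. Apart from compactness, its only tool is that $\varphi''(0)\ge0$ when a smooth function $\varphi$ of one real variable has a minimum at $0$. It needs no plank theorem, complexification, fractional powers, subharmonic functions or maximum principle. The bound on the norm of the extremal point is immediate. The whole implication reduces to the identity $8(s-1)-8s=-8$.

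The general plan of optimizing a quadratic term plus a repelling term comes from [7], which builds on [2, 9]. The new point is that a weak neighbourhood may involve any finite number of functionals. With four real functionals in place of one complex functional, the repelling term can be a bounded, smooth, rational function, and a direct differentiation finishes the proof.

Section 3 is a supplement and is not used for Theorem 1. It proves the endpoint case of Shkarin's result, which I have not found in the literature for $p\ne2$.

## 2. Proof of Theorem 1

**Proposition 2.** *Let $x_1,x_2,\dots$ be nonzero vectors in a real Hilbert space $H$ with $S=\sum_n\|x_n\|^{-2}<\infty$. Then there are $h_1,h_2,h_3,h_4\in H$ such that*
$$\sum_{j=1}^4\langle h_j,x_n\rangle^2\ge1\qquad\text{for every }n.$$

*Proof.* Fix $N$ and let $V=\operatorname{span}\{x_1,\dots,x_N\}$. For $h=(h_1,\dots,h_4)\in H^4$ put
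$$s_n(h)=1+\sum_{j=1}^4\langle h_j,x_n\rangle^2,\qquad
E(h)=\sum_{j=1}^4\|h_j\|^2+\sum_{n=1}^N\frac{8}{\|x_n\|^2\,s_n(h)}.$$
On the finite-dimensional space $V^4$, the function $E$ is smooth and tends to infinity at infinity. Let $h$ minimize it there, and write $s_n=s_n(h)$. Then
$$\sum_{j=1}^4\|h_j\|^2\le E(h)\le E(0)\le 8S.\tag{1}$$

Fix $m\le N$ and let $e=x_m/\|x_m\|$. Replace one vector $h_j$ by $h_j+te$. The second derivative of $E$ at $t=0$ is nonnegative. At $t=0$ we have $s_n'=2\langle h_j,x_n\rangle\langle e,x_n\rangle$ and $s_n''=2\langle e,x_n\rangle^2$. Since $(1/s)''=(2s'^2-ss'')/s^3$, we get
$$0\le 2+8\sum_{n=1}^N\frac{\langle e,x_n\rangle^2}{\|x_n\|^2}\cdot\frac{8\langle h_j,x_n\rangle^2-2s_n}{s_n^3}.$$
Add these inequalities for $j=1,2,3,4$. The numerators of the last fraction add up to $8(s_n-1)-8s_n=-8$. Keeping only the term $n=m$ gives
$$0\le 8-64\sum_{n=1}^N\frac{\langle e,x_n\rangle^2}{\|x_n\|^2\,s_n^3}\le 8-\frac{64}{s_m^3}.$$
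Hence $s_m\ge2$ for every $m\le N$.

By (1), the minimizers obtained for $N=1,2,\dots$ form a bounded sequence in $H^4$. A subsequence therefore converges weakly to some $h^*$. Each function $s_m$ is weakly continuous, so $s_m(h^*)\ge2$ for all $m$. This is the assertion. ∎

**(c)⇒(a).** Suppose that $\|x_n\|=a_n$ and $\sum a_n^{-2}<\infty$. Apply Proposition 2, using the real inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$ if $H$ is complex. The set
$$\Big\{x\in H:\ \sum_{j=1}^4(\operatorname{Re}\langle h_j,x\rangle)^2<1\Big\}$$
is a weak neighbourhood of $0$ that contains no $x_n$. So (c) fails.

The other two implications are easy. We include Kadets' arguments for completeness.

**(a)⇒(b).** Take an orthonormal sequence $(e_m)$ and put $x_m=a_me_m$. Let $A_n=\sum_{m\le n}a_m^{-2}$. Set $p_{n,m}=a_m^{-2}/A_n$ for $m\le n$, and $p_{n,m}=0$ otherwise. Since $A_n\to\infty$, this is a weight matrix. By Bessel's inequality,
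$$\sum_m p_{n,m}|\langle x_m,f\rangle|^2=\frac1{A_n}\sum_{m\le n}|\langle e_m,f\rangle|^2\le\frac{\|f\|^2}{A_n}\to0.$$

**(b)⇒(c).** Suppose that $0$ is not a weak cluster point of the sequence in (b). Then there are $f_1,\dots,f_k\in H$ and $M$ such that $\sum_j|\langle x_m,f_j\rangle|^2\ge1$ for all $m>M$. Hence
$$\sum_{j=1}^k\sum_m p_{n,m}|\langle x_m,f_j\rangle|^2\ge1-\sum_{m\le M}p_{n,m}.$$
As $n\to\infty$, the left side tends to $0$ and the right side tends to $1$, a contradiction.

This completes the proof of Theorem 1. ∎

### Remarks

1. The cancellation in Proposition 2 is the classical identity $\Delta u=-8u^3$ for the Aubin–Talenti function $u(y)=(1+|y|^2)^{-1}$ on $\mathbb R^4$. This is the reason for taking four vectors.

2. Proposition 2 is false with a single vector, even in $\mathbb R^2$. Take $x_n=n^{2/3}(\cos\log n,\sin\log n)$, so that $\sum\|x_n\|^{-2}<\infty$. The angles $\log n$ tend to infinity with steps smaller than $1/n$. Thus every $h$ satisfies $|\langle h,x_n\rangle|\le\|h\|n^{-1/3}$ for infinitely many $n$.

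3. The argument does not recover Ball's sharp theorem, which gives two real vectors in place of four, and $S$ in place of $8S$ in (1). Theorem 1 depends on neither number.

## 3. Supplement: the critical exponent in $L_p$

If the second derivative is replaced by an average over a sphere, the inner product is no longer needed.

**Theorem 3.** *Let $X$ be a real Banach space, $1<r\le2$ and $K>0$. Suppose that*
$$\tfrac12\big(\|f+g\|^r+\|f-g\|^r\big)\le\|f\|^r+K\|g\|^r\qquad\text{for all }f,g\in X^*.\tag{2}$$
*If $x_n\in X\setminus\{0\}$ and $\sum\|x_n\|^{-r}<\infty$, then there are $f_1,f_2,f_3\in X^*$ with $\sum_{j=1}^3f_j(x_n)^2\ge\frac14$ for every $n$.*

*Proof.* Let $v=(v_1,v_2,v_3)$ be uniformly distributed on the unit sphere of $\mathbb R^3$. By Archimedes' theorem, its component in any fixed direction is uniform on $[-1,1]$. For $y\in\mathbb R^3$ and real $t\ne0$, this gives Newton's formula
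$$\mathbb E\frac1{|y+tv|}=\frac12\int_{-1}^1\frac{ds}{\sqrt{|y|^2+2t|y|s+t^2}}=\frac1{\max\{|y|,|t|\}}.$$
Let $\psi(y)=\min\{3,1/|y|\}$, with $\psi(0)=3$. This function is bounded and continuous, and Newton's formula yields
$$\mathbb E\,\psi(y+tv)\le\psi(y)\quad\text{for all }t\in\mathbb R,\qquad\qquad \mathbb E\,\psi(y+v)\le1.\tag{3}$$

Put $c_n=\|x_n\|^{-r}$. Regard $f=(f_1,f_2,f_3)\in(X^*)^3$ as a map $X\to\mathbb R^3$, and define
$$F(f)=\sum_{j=1}^3\|f_j\|^r+3K\sum_{n=1}^\infty c_n\,\psi(f(x_n)).$$
The series converges uniformly, so it is weak\* continuous. Hence $F$ is weak\* lower semicontinuous. Its sublevel sets are bounded, so by the Banach–Alaoglu theorem it attains its minimum at some $f$.

Fix $m$. By the Hahn–Banach theorem, choose $g\in X^*$ with $g(x_m)=1$ and $\|g\|^r=c_m$. Replace each $f_j$ by $f_j+v_jg$, so that $f(x_n)$ becomes $f(x_n)+g(x_n)v$. Now average over $v$.

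- By (2), the symmetry of $v_j$ and the bound $|v_j|\le1$, each of the three norm terms increases by at most $Kc_m$.
- By (3), the terms of the series with $n\ne m$ do not increase.
- By (3), the value $\psi(f(x_m))$ is replaced by a number that is at most $1$.

Minimality therefore gives
$$0\le3Kc_m+3Kc_m\big(1-\psi(f(x_m))\big).$$
Thus $\psi(f(x_m))\le2$, which means $|f(x_m)|\ge\frac12$. ∎

**Corollary 4.** *Let $X=L_p(\mu)$ be real and infinite-dimensional, with $1<p<\infty$. Put $q=p/(p-1)$ and $r=\min\{2,q\}$, and let $a_n>0$. There is a sequence in $X$ with norms $a_n$ and with $0$ as a weak cluster point if and only if $\sum a_n^{-r}=\infty$.*

*Proof.* The dual space $L_q(\mu)$ satisfies (2). For $q\le2$ this is Clarkson's inequality [4], with $r=q$ and $K=1$. For $q\ge2$ it holds with $r=2$ and $K=q-1$; see [3]. Necessity now follows from Theorem 3.

Sufficiency is due to Kadets [8, Theorem 5.1]. He shows that such a sequence exists whenever $\ell_s$ is finitely representable in $X$ for some $2\le s<\infty$ with $\sum a_n^{-s/(s-1)}=\infty$. Take $s=\max\{2,p\}$. This is allowed because $X$ contains $\ell_p$ isometrically, and $\ell_2$ is finitely representable in $X$ by Dvoretzky's theorem. ∎
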